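\documentclass[twoside,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\bn}{{\bm n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\pl}{\operatorname{polylog}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\MSet}{\mathrm{MSet}}
\newcommand{\Cyc}{\mathrm{Cyc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Linear-time generation of specifiable structures:\\
any number of size parameters, over their whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an exact sampler, linear on average, for every context-free
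specification and for every labelled specification built with sums,
products, sequences, sets and cycles. Any fixed number of size parameters
may be prescribed, and the bound is uniform over all their values. No
irreducibility, aperiodicity or analytic condition is assumed, and there is
no preprocessing.

In the context-free case the complexity is linear in bit operations, and a
variant for the word RAM uses a number of random bits that exceeds the
entropy by a polylogarithmic term. In the labelled case one uniform
permutation is needed in addition. Multisets and unlabelled cycles are also
handled in linear time, when Boltzmann rejection is polynomial at a
non-degenerate value of its parameters.

The main tool is a sampler for lattice points in fixed dimension, with
weights that are log-concave on each dyadic box.
\end{abstract}

\noindent{\it Keywords:} Random generation, Combinatorial specifications,
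Multitype trees, Saddle-point estimates, Geometry of numbers.

\section{Introduction}

We want to draw, exactly, a random object from a class given by a
combinatorial specification \cite{FS}, when a vector
$\bn=(n_1,\dots,n_d)$ of size parameters is prescribed. Write $\cX_\bn$ for
the set of such objects, and $N=2+\sum_j n_j$. The recursive method
\cite{NW,FZV} needs a table with up to $N^d$ entries. The Boltzmann method
\cite{DFLS,FFP} needs a polynomial number of rejections, with an exponent
that grows with $d$ (see \cite{BP}). Bassino and Sportiello \cite{BS13} set
the goal of a quasi-linear sampler wherever Boltzmann sampling is available.
They gave one under conditions to be checked on each problem: a positive
linear recurrence, a saddle-point formula, and a sign-decomposition of its
action.

For $d=1$, linear time is now known for conditioned Galton--Watson trees
\cite{Dev}, enriched trees \cite{PRS}, irreducible context-free classes
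\cite{Spo} and P\'olya trees \cite{Stu}. The closest result to ours is that
of Bodini and Durand \cite{BD}. They treat all context-free specifications
with one size parameter, in linear time, and use $H+o(H)$ random bits when
the entropy $H$ is linear. For $d>1$, the results we know concern particular
families. These include partitions and permutations with a given number of
parts \cite{BS18}, multitype forests \cite{Ang}, and surjections, for which
Carayol and Rotondo \cite{CR} cover the whole range of the two parameters.

Here a \emph{specification} is a finite system of equations between classes,
built from atoms with $+$, $\times$ and $\Seq_\Omega$. If it is labelled, it
may also use $\Set_\Omega$ and $\Cyc_\Omega$. The set $\Omega\subseteq\bbN$
of allowed numbers of components is any ultimately periodic set. Each kind
of atom has a size in $\bbN^d$, possibly zero, and a positive rational
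weight. Sizes add and weights multiply. In the labelled case, $n_1$ counts
the labelled atoms, and each component of a set or cycle contains at least
one of them. We only assume that every class has finitely many objects of
each size. Let $\mu_\bn$ be the law on $\cX_\bn$ proportional to the weight.
All constants below may depend on the specification, but never on $\bn$.

\begin{theorem}\label{main}
For every specification there is an algorithm that, given any
$\bn\in\bbN^d$, either reports that $\cX_\bn$ is empty or returns an object
with law exactly $\mu_\bn$. Its average cost is as follows.
\begin{itemize}
\item[(a)] In the unlabelled case, $O(N)$ steps of a multitape Turing
machine with a fair coin.
\item[(b)] In the labelled case, $O(N)$ such steps plus one uniform
permutation of the labels. This is $O(N)$ operations on a RAM with words,
and random words, of $O(\ln N)$ bits.
\item[(c)] In the unlabelled case, a variant takes $O(N)$ word operations
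and at most $H(\mu_\bn)+(\ln N)^{O(1)}$ random bits, where $H$ is the
entropy in bits.
\end{itemize}
\end{theorem}

The time bounds are of the order of the length of the output, and no exact
sampler uses fewer than $H(\mu_\bn)$ bits \cite{KY}. The constructors allowed
are all those of the original Boltzmann framework \cite{DFLS}. For instance,
the theorem applies to the words of any unambiguous context-free grammar with
a prescribed number of occurrences of each letter. It also applies to
mappings with prescribed numbers of components, cyclic points and leaves.

For the P\'olya operators of \cite{FFP} our result is conditional. Let $Y$ be
the generating function of $\cX$, and $|v|$ the sum of the entries of $v$.

\begin{theorem}\label{polya}
Consider an unlabelled specification with unit weights, in which
$\MSet_\Omega$ and $\Cyc_\Omega$ may also be applied, to classes with no
object of size zero. For each $\epsilon>0$ there is an exact uniform sampler
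that takes $O(N)$ Turing machine steps on average, for all $\bn$ for which
some $x\in[\epsilon,1/\epsilon]^d$ satisfies
\begin{itemize}
\item[(i)] $Y(x)<\infty$ and $|\cX_\bn|\,x^\bn\ge N^{-1/\epsilon}\,Y(x)$;
\item[(ii)] $x^v\le e^{-\epsilon|v|}$ for every size $v$ of an object in a
class to which $\MSet$ or $\Cyc$ is applied.
\end{itemize}
The point $x$ is not given to the algorithm.
\end{theorem}

Condition (i) says that Boltzmann rejection at $x$ needs polynomially many
trials. Condition (ii) holds if all $x_j\le e^{-\epsilon}$. When $d=1$ and
$|\cX_n|=\rho^{-n}n^{O(1)}$ with $\rho<1$, both hold for large $n$ at
$x=\rho(1-1/n)$. This includes P\'olya trees.

Several ingredients are borrowed. Drawing a profile first and arranging it
afterwards is the strategy of \cite{Dev,BD}. Saddle-point integrals are used
as oracles of adjustable precision in \cite{BS13}. Splitting a conditioned
sum in two is a form of probabilistic divide-and-conquer \cite{AD}. Our count
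of multitype trees is a form of the multivariate Lagrange formula (see
\cite{CL}), and our lattice sampler adapts the recursion of Lenstra
\cite{Len}.

\section{Two illustrations}

Consider first the partitions of $k+m$ elements into $k$ blocks, the main
example of \cite{BS13}. Listed in random order, the blocks have sizes
$1+j_1,\dots,1+j_k$, with $\sum j_i=m$ and weight $\prod 1/(1+j_i)!$. Put
$Z(k,m)=[x^m]((e^x-1)/x)^k$. We cut the list into halves of lengths $k'$ and
$k''$, draw the sum $m'$ of the first half with probability proportional to
$Z(k',m')Z(k'',m-m')$, and recurse. Few of these draws involve large numbers.
If a draw on a list with $k+m=R$ costs $O(R^{2/3})$ bit operations, the total
is linear. We can therefore afford a rather slow oracle.

Consider next the pairs of binary trees with $n$ internal nodes in total. The
split $n=j+j'$ has weight $\Theta(4^n(1+j)^{-3/2}(1+j')^{-3/2})$. This weight
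has two peaks, and no single saddle point describes it. However, once $j$ and
$j'$ are each confined to a dyadic interval, the powers are constant up to a
bounded factor.

The general case is similar. The weight of a profile is the exponential of a
concave function, times factors that vary little on a dyadic box. There are
only polylogarithmically many such boxes, so we treat them all. We never need
to know where the mass lies, and this is why no analysis of the singularities
of the system is required.

\section{Linear-time generation from two oracles}\label{sec.alg}

Throughout, $\pl M$ stands for $(\ln M)^{O(1)}$.

\subsection{Trees and profiles}

Split each $\Omega$ into singletons and progressions $a+q\bbN$. Replace
$\Seq_{a+q\bbN}(\cB)$ by $\cB^a\times\cS$, with $\cS=1+\cB^q\times\cS$. Name
all subexpressions, and remove those that are empty or unreachable. We obtain
a family of weighted plane trees, with a finite set $I$ of node \emph{types}.
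A node has an \emph{index} $j\ge0$ and a weight $c_j$, and each type is of
one of four kinds.
\begin{itemize}
\item \emph{Product}: $j=0$, and the list of the types of the children is
fixed. This includes atoms, and sets or cycles of a fixed cardinality $k$,
for which $c_0=1/k!$ or $1/k$.
\item \emph{Union}: $j\in\{0,1\}$ selects the type of the only child, and
$c_j=1$.
\item \emph{Set}: there are $a+qj$ children of a fixed type, and
$c_j=1/(a+qj)!$.
\item \emph{Cycle}: the same, with $a\ge1$ and $c_j=1/(a+qj)$.
\end{itemize}
It suffices to draw a plane tree of size $\bn$ with probability proportional
to its weight. In the labelled case we then label it uniformly, and forget
the order in each set and the starting point of each cycle. Every labelled
object arises from $\prod k!\prod k$ labelled plane trees, where the products
run over its sets and its cycles, and this cancels the extra weights.

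A tree of size $\bn$ has $O(N)$ nodes. Indeed, the nodes whose subtree has
non-zero size form a tree with at most $N$ leaves. No type is repeated along
a path on which the size of the subtree stays constant, since pumping would
give infinitely many trees of one size. Finally, subtrees of size zero are
bounded, and hang only from nodes of bounded degree.

Let $r_i$ be the number of nodes of type $i$, and $m_i$ the sum of their
indices. The \emph{profile} $y$ is the vector of all pairs $(r_i,m_i)$, except
that for a union we record $(r_i-m_i,m_i)$. Put
\[
\phi_i(x)=\sum_j c_jx^j,\qquad Z_i(r,m)=[x^m]\,\phi_i(x)^r .
\]
We view a node as having one \emph{slot} for each child, with the type of
that child. We add a top node, of a new type $0$, with one slot for the root.
Let $k_{il}$ be the number of slots of type $l$ in nodes of type $i$. It is an
affine function of $y$ with non-negative coefficients. The profile of a tree
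of size $\bn$ satisfies
\begin{equation}\label{balance}
r_l=\sum_{i\in I\cup\{0\}}k_{il}\quad(l\in I),\qquad \sum_{i\in I} r_i s_i=\bn,
\end{equation}
where $s_i$ is the size of $i$ if $i$ is an atom, and zero otherwise. Let
$J=\{i\in I:r_i>0\}$ and
\[
\Delta(y)=\sum_\tau\prod_{l\in J}k_{\tau(l),l},
\]
where $\tau$ runs over the maps $J\to J\cup\{0\}$ that have no cycle.

\subsection{Assembling the nodes}

\begin{lemma}\label{assemble}
Let $y$ satisfy \eqref{balance}. For each $i\in J$, take $r_i$
distinguishable nodes of type $i$ whose indices sum to $m_i$. They can be
assembled into a tree in $\Delta(y)\prod_{i\in J}(r_i-1)!$ ways.

If the nodes of each type are listed in independent uniform orders, then a
uniform such tree can be built in $O(N)$ Turing machine steps and with
$O(\ln N)$ random bits, on average, without reading the names of the nodes.
\end{lemma}

\begin{proof}
For $A\subseteq J$, let $\cS_A$ be the set of the following trees, rooted at
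the top node. For $l\in A$, all the nodes of type $l$ hang, unordered, from
one slot of type $l$, and the other slots of type $l$ are empty. For
$l\notin A$, each slot of type $l$ holds exactly one node of type $l$. We want
to count and sample $\cS_\emptyset$. An element of $\cS_J$ is a choice of one
slot of each type, such that the owners' types define a map $\tau$ with no
cycle. Hence $|\cS_J|=\Delta(y)$.

Let $l\in A$ and $r=r_l$. In an element of $\cS_A$ or of
$\cS_{A\setminus\{l\}}$, detach all the nodes of type $l$ from their parents.
This gives a forest, made of a top component and $r$ others. Let $\rho$ be the
number of slots of type $l$ in the top component. The forest comes from
exactly $\rho$ elements of $\cS_A$.

We claim that it comes from $\rho\,(r-1)!$ elements of
$\cS_{A\setminus\{l\}}$. List the $r$ components, and insert them one by one
in the leftmost empty slot of type $l$ of the growing top component. Each
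element arises from exactly one list. Let $e_t$ be the number of slots of type
$l$ in the $t$-th component, and $S_k=\sum_{t\le k}(e_t-1)$, so that
$S_r=-\rho$. The insertion succeeds if and only if $S_k>-\rho$ for
$0\le k<r$. By the cycle lemma, exactly $\rho$ of the $r$ rotations of any
list succeed. They start just after the first visits of $S$ to the levels
$\min S,\dots,\min S+\rho-1$. This proves the claim. Thus
$|\cS_{A\setminus\{l\}}|=(r-1)!\,|\cS_A|$, and the count follows.

The algorithm draws a uniform element of $\cS_J$, by choosing $\tau$ and then
the slots. In each chosen slot it writes the nodes in the order of the given
list. It then removes the types $l$ from $A$ one at a time: it detaches the
components, applies a uniform successful rotation, and inserts them.

By induction, the current element of $\cS_A$ is uniform and independent of
the lists of the types in $A$. Indeed, condition on this element and on the
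lists of the types in $A\setminus\{l\}$. The list of type $l$ is uniform, so
its rotation is a uniform successful list. The new element is therefore
uniform among those with the same forest, whatever the other lists are. Since
the two fibres have proportional sizes, it is uniform in
$\cS_{A\setminus\{l\}}$.

Store the current tree as a bracketed word of length $O(N)$. The components to
be detached are consecutive in this word, and we move them to another tape.
The walk $S$ is followed with a unary counter, and the rotation is a copy. For
the insertion, put the top component on a stack and pop its symbols to the
output. Whenever an empty slot of type $l$ is popped, push the next component.
Each symbol is moved $O(1)$ times for each type. The only random choices are
$O(1)$ uniform integers of size $N^{O(1)}$.
\end{proof}

Now forget the names. Given the multiset of indices of each type, the number
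of plane trees is $\Delta(y)/\prod_{i\in J} r_i$ times the number of ways of
listing these multisets. So the trees with profile $y$ have total weight
\begin{equation}\label{W}
W(y)=\frac{\Delta(y)}{\prod_{i\in J}r_i}\,\prod_{i\in I}Z_i(r_i,m_i).
\end{equation}
Moreover, given $y$, the multisets are distributed as those of independent
lists, one for each type. The list $(j_1,\dots,j_{r_i})$ has sum $m_i$ and
probability proportional to $\prod_t c_{j_t}$. Such a list is exchangeable, as
Lemma~\ref{assemble} requires.

\subsection{The algorithm and its cost}

The next proposition is proved in Section~\ref{sec.orac}.

\begin{proposition}\label{oracles}
Each of the following draws can be made exactly, in $\sqrt M\pl M$ Turing
machine steps and with $\pl M$ random bits, on average.
\begin{itemize}
\item[(O1)] With $M=N$: a solution $y$ of \eqref{balance}, with probability
proportional to $W(y)$. We also detect when all these weights vanish.
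\item[(O2)] With $M=r'+r''+m$, and when $Z_i(r'+r'',m)>0$: an integer $m'$,
with probability proportional to $Z_i(r',m')\,Z_i(r'',m-m')$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}\,(a) and (b)]
Draw the profile with (O1). For each type, draw the list of indices by
halving: on input $(r,m)$ with $r\ge2$, call (O2) with
$r'=\lfloor r/2\rfloor$ and $r''=r-r'$, and recurse on both halves. Then apply
Lemma~\ref{assemble}. The result has the right law by the discussion above.

A call on $(r,m)$ costs $O((r+m)^{2/3})$ on average, including the handling of
the recursion stack. Let $R=r_i+m_i$. At depth $h$ there are at most $2^h$
calls, and their values of $r+m$ sum to at most $R$. By concavity they cost
$O(2^{h/3}R^{2/3})$ together. Summing over $h\le\lceil\log_2r_i\rceil$ gives
$O(R)$. Writing the nodes down also costs $O(R)$, and $R=O(N)$.
\end{proof}

Part (c) is proved in Appendix~\ref{app}.

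\section{Building the oracles}\label{sec.orac}

Here all numbers in the input are $O(M)$, and the dimension is fixed. We say
that a real number is \emph{quickly computable} if it can be computed within
$2^{-p}$ in time polynomial in $p$ and $\ln M$.

Coins are tossed in the usual lazy way, by comparing the digits of a uniform
number with better and better approximations of the bias. Precision $p$ is
needed with probability $O(2^{-p})$. So, if this precision costs
$T\,p^{O(1)}$, an exact toss costs $O(T)$ steps and $O(1)$ random bits on
average.

\subsection{Lattice points under a concave function}

Let $Q\subseteq[0,M]^D$ be a box with integer corners. Call $f:Q\to\mathbb R$
\emph{admissible} if it is concave and quickly computable, and if $|f|$ and
its Lipschitz constant are at most $M^{O(1)}$.

\begin{proposition}\label{lattice}
Suppose we are given $\pl M$ disjoint boxes $Q$ with admissible functions
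$f_Q$, and an affine lattice $\Lambda\subseteq\bbZ^D$ described by $\pl M$
bits. Let $F=e^{f_Q}$ on $Q\cap\Lambda$, and $F=0$ elsewhere. In average time
$\pl M$ we can detect that $F=0$, or draw a point with probability exactly
proportional to $F$.
\end{proposition}

We use two classical polynomial-time algorithms.
\begin{itemize}
\item Let $K\subset\mathbb R^k$ be a convex body given by an inner ball, an
outer ball and a weak membership oracle. One can approximately maximise over
$K$ a concave function given by an evaluation oracle. One can also find a
point $c$ and a Euclidean norm whose balls satisfy
$B(c,1)\subseteq K\subseteq B(c,C)$, where $C$ depends only on $k$
\cite[\S\S4.3, 4.4, 4.6]{GLS}.
\item Given a lattice of rank $k$ and a Euclidean norm, one can find a basis
with $\prod\|b_i\|\le C\,|\det(b_1,\dots,b_k)|$, where again $C$ depends only
on $k$ \cite{LLL}. By Cramer's rule and Hadamard's inequality, each
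$u=\sum u_ib_i$ then satisfies $|u_i|\le C\|u\|/\|b_i\|$.
\end{itemize}
A \emph{progression} is a set $\{o+\sum u_ib_i\}$, where the $b_i$ are
linearly independent and each $u_i$ runs over an interval of integers. It is
easy to count its points, to draw one uniformly, and to test membership.

\begin{proof}
Fix one box $Q$, and write $f=f_Q$. Let $B\ge\max|f|$ and
$T\ge\ln|Q\cap\bbZ^D|$ be integers, with $B\le M^{O(1)}$ and $T=O(\ln M)$.
Extend $f$ to $\mathbb R^D$ by
\[
f(y)=\max_{z\in Q}\big(f(z)-L\|y-z\|_1\big),
\]
where $L\le M^{O(1)}$ exceeds both $2B+T+1$ and the Lipschitz constant. The
maximum is attained at the point of $Q$ nearest to $y$. So the extension is
concave, Lipschitz and quickly computable. The set $\{f\ge-B-T-1\}$ lies at
distance less than $1$ from $Q$, and so contains no integer point outside $Q$.
Put $K_\ell=\{y\in\Lambda:f(y)\ge\ell\}$.

\medskip\noindent\emph{Covering a level set.}
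For $\ell\ge-B-T$, we compute $O(1)$ progressions that cover $K_\ell$ and have
total cardinality $O(|K_{\ell-1}|)$. In particular the list is empty when
$K_{\ell-1}$ is. The procedure is recursive. It acts on an affine sublattice
$\Lambda'$ of rank $k$, with affine hull $V$, starting from
$\Lambda'=\Lambda$.

By approximate maximisation, we either certify that $f<\ell$ on $V$, and
return nothing, or find $z\in V$ with $f(z)\ge\ell-\frac12$. In the second
case, if $k=0$, we return the point $z$.

If $k>0$, let $K=\{y\in V:f(y)\ge\ell-1\}$. It contains a ball of radius
$M^{-O(1)}$ around $z$. Approximate values of $f$ give a weak membership
oracle for $K$. Indeed, if $|f(y)-(\ell-1)|\le\eta$, then concavity along the
line through $z$ and $y$ puts $y$ within $O(\eta\|y-z\|)$ of the boundary of
$K$. Compute $c$, the norm, and a reduced basis of $\Lambda'$ as above. On
$K$, the $i$-th coordinate in this basis lies in a known interval of length
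$O(1/\|b_i\|)$. There are two cases.
\begin{itemize}
\item Some $\|b_i\|$ exceeds $1/k$. Then this coordinate takes $O(1)$ integer
values on $K$. We recurse on the corresponding sublattices of rank $k-1$.
\item All $\|b_i\|$ are at most $1/k$. We return the progression defined by
the $k$ intervals. It has $O(\prod\|b_i\|^{-1})$ points. On the other hand,
$B(c,1)\subseteq K$ contains every point of $\Lambda'$ whose $i$-th coordinate
is within $1/(k\|b_i\|)$ of that of $c$, for all $i$. There are at least
$\prod(k\|b_i\|)^{-1}$ such points, and they belong to $K_{\ell-1}$.
\end{itemize}
The depth and the branching are bounded, so the total time is $\pl M$.

\medskip\noindent\emph{An envelope.}
If the list for $\ell=-B$ is empty, then $Q\cap\Lambda$ is empty, and we drop
$Q$. Otherwise, since the list for $B+2$ is empty, bisection finds an integer
$\ell_0\ge-B$ whose list is non-empty while that of $\ell_0+1$ is empty. Then
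$f<\ell_0+1$ on $\Lambda$, and $K_{\ell_0-1}\ne\emptyset$. On $\bbZ^D$ define
\[
E_Q=e^{\ell_0-T}\,\mathbf 1_Q+\sum_{t=0}^T e^{\ell_0-t+1}\sum_{P}\mathbf 1_P,
\]
where $P$ runs over the list for $\ell_0-t$. We have $E_Q\ge e^f$ on
$Q\cap\Lambda$. The total mass of $E_Q$ is at most
\[
e^{\ell_0}+C\sum_{t=0}^Te^{\ell_0-t}\,|K_{\ell_0-t-1}|
\;\le\; C'\sum_{y\in Q\cap\Lambda}e^{f(y)} .
\]
Now choose one term of one $E_Q$, with probability proportional to its mass,
and a uniform point $y$ of that term. Reject $y$ if it is not in
$Q\cap\Lambda$. Otherwise accept it with probability $e^{f_Q(y)}/E_Q(y)$. The
accepted point has the required law, after $O(1)$ trials on average.
\end{proof}

From now on we increase $M$ so that $M+1\ge4$ is a power of two. A \emph{cell}
is a product of intervals, each of the form $\{0\}$ or $[2^h,2^{h+1}-1]$. The
integer points of $[0,M]^D$ are partitioned into $\pl M$ cells. Call a weight
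$w$ on these points \emph{tame} if, on each cell $Q$, either $w$ is known to
vanish, or we know an admissible $f_Q$ such that
\begin{itemize}
\item[(T1)] $w\le e^{f_Q}\le w\cdot\pl M$ at the integer points of $Q$;
\item[(T2)] $w\,e^{-f_Q}$ can be computed within $2^{-p}$ in time
$\sqrt M\,(p\ln M)^{O(1)}$.
\end{itemize}
Products of tame weights are tame. To sample from a tame weight restricted to
an affine lattice, draw $y$ by Proposition~\ref{lattice} and accept it with
probability $w(y)e^{-f_Q(y)}$. On average this takes $\pl M$ trials,
$\sqrt M\pl M$ steps and $\pl M$ random bits.

Both (O1) and (O2) are of this form, since their constraints are linear and
define affine lattices. On a cell the set $J$ is fixed, and $\Delta$ is a
polynomial in $y$ with non-negative coefficients. So
$\Delta/\prod_{i\in J} r_i$ either vanishes on the cell or varies by a bounded
factor, and it is tame. Proposition~\ref{oracles} therefore follows from the
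next statement.

\begin{proposition}\label{tame}
Each $Z_i$ is tame, in the coordinates used for the profile.
\end{proposition}

For products, and on cells where a coordinate is zero, $Z_i$ is zero or
log-linear. For a union with coordinates $u,m\ge1$, Stirling's formula gives
\[
\binom{u+m}{m}=\Theta\Big(\sqrt{\tfrac{u+m}{um}}\Big)\,e^{f},\qquad
f=(u+m)\ln(u+m)-u\ln u-m\ln m .
\]
Here $f$ is concave, and $\ln k!$ is quickly computable by Stirling's series.
It remains to treat sets and cycles with $1\le r,m\le M$. We drop the
subscript $i$.

\subsection{Saddle-point bounds over the whole range}

We need a standard property of log-concave laws, and recall its proof.

\begin{lemma}\label{lc}
Let $X$ have a log-concave law on an interval of $\bbZ$, with integer mean $m$
and variance $\sigma^2$. Then, with absolute constants,
\[
\bbP(X=m)=\Theta\Big(\frac1{1+\sigma}\Big),\qquad
\bbP(|X-m|\ge u)\le Ce^{-cu/(1+\sigma)} .
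\]
\end{lemma}

\begin{proof}
Let $p_*=\bbP(X=k)$ be the largest probability, and $h=\lceil e/p_*\rceil$. By
unimodality $\bbP(X=k\pm h)\le1/h\le p_*/e$. By log-concavity
$\bbP(X=k\pm j)\le p_*e^{-\lfloor j/h\rfloor}$. Hence $\sigma$ and $|m-k|$ are
$O(h)$, and $p_*=O(1/(1+\sigma))$.

Conversely, apply Jensen's inequality to the concave interpolation of
$j\mapsto\ln\bbP(X=j)$. It shows that $-\ln\bbP(X=m)$ is at most the entropy
of $X$ in nats. This is the differential entropy of $X$ plus an independent
uniform variable on $[0,1]$, so it is at most
$\frac12\ln(2\pi e(\sigma^2+\frac1{12}))$. This gives the lower bound. It also
gives $h=O(1+\sigma)$, and so the tail bound.
\end{proof}

For a set, put $G=\phi^r$. The sequence $1/(a+qj)!$ is log-concave, and
convolution preserves this property, so $G$ has log-concave coefficients.

For a cycle the $c_j$ are log-convex, and we put $G=\phi^{r-1}/(1-x)$ instead.
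Let $A_r(m)=[x^m]\phi^r/(1-x)$. The identity $qx\phi'+a\phi=1/(1-x)$ gives
\begin{equation}\label{cyc}
Z(r,m)=\frac{r}{qm+ar}\,A_{r-1}(m)=\frac{r}{qm+ar}\,[x^m]\,G .
\end{equation}
Each sequence $A_r$ is log-concave. This is clear for $A_0=1$. If $A_{r-1}$ is
log-concave, then
\[
\frac{A_r(m)}{A_{r-1}(m)}=\sum_{j\le m}c_j\,\frac{A_{r-1}(m-j)}{A_{r-1}(m)}
\]
is non-decreasing in $m$. So, by \eqref{cyc},
\[
1-\frac{A_r(m-1)}{A_r(m)}=\frac{Z(r,m)}{A_r(m)}
=\frac r{qm+ar}\,\frac{A_{r-1}(m)}{A_r(m)}
\]
is decreasing in $m$, and $A_r$ is log-concave. The rational factor in
\eqref{cyc} is tame. Thus, in both cases, it suffices to show that $[x^m]G$ is
tame.

For real $r,m\in[1,M]$, define
\[
f(r,m)=\min_{x>0}\big(\ln G(x)-m\ln x\big).
\]
It is concave, as a minimum of affine functions of $(r,m)$. Let $x$ be the
saddle point, where the minimum is attained. For integer $r$ and $m$, let $X$
have probability generating function $G(xz)/G(x)$. Then $X$ is log-concave
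with mean $m$, and Lemma~\ref{lc} gives
\begin{equation}\label{saddle}
[z^m]\,G(z)=e^{f(r,m)}\,\bbP(X=m)=\Theta\Big(\frac{e^{f(r,m)}}{1+\sigma}\Big).
\end{equation}
We now estimate $\sigma$. Let $\mu$ and $\nu$ be the mean and variance of the
law $c_jx^j/\phi(x)$. We use the closed forms
\begin{equation}\label{closed}
\zeta^a\phi(\zeta^q)=\frac1q\sum_{\omega^q=1}\omega^{-a}\,\psi(\omega\zeta)
-(\text{a polynomial in }\zeta),
\end{equation}
where $\psi(\zeta)=e^\zeta$ for sets and $\psi(\zeta)=-\ln(1-\zeta)$ for
cycles.

\medskip\noindent\emph{Sets.} As $x\to0$, both $\mu$ and $\nu$ are equivalent
to $c_1x/c_0$. As $x\to\infty$, \eqref{closed} gives $\mu\sim x^{1/q}/q$ and
$\nu\sim x^{1/q}/q^2$. By continuity $\nu=\Theta(\mu)$ on $(0,\infty)$. Since
$r\mu=m$, we get $\sigma^2=r\nu=\Theta(m)$, and $c/M\le x\le CM^q$.

\medskip\noindent\emph{Cycles.} Put $s=x/(1-x)$. Then
\[
m=s+(r-1)\mu,\qquad \sigma^2=s(1+s)+(r-1)\nu .
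\]
In particular $s\le M$, so $1/a\le\phi(x)\le C\ln M$. As $jc_j=\Theta(1)$ for
$j\ge1$,
\[
\sum_j jc_jx^j=\Theta(s),\qquad \sum_j j^2c_jx^j=\Theta(s(1+s)).
\]
By Cauchy--Schwarz, $\nu$ is at least $c_0/\phi(x)$ times the second moment.
Write $\approx$ for equality up to factors $\pl M$. We obtain $\mu\approx s$
and $\nu\approx s(1+s)$. Therefore $m\approx rs$ and
$\sigma^2\approx m(1+m/r)$. Both $x$ and $1-x$ are at least $M^{-O(1)}$.

\medskip
In both cases $1+\sigma$ is known, and constant on a cell, up to a factor
$\pl M$. So (T1) holds with $f_Q=f+\text{constant}$. The gradient of $f$ is
$(\ln\phi(x),-\ln x)$, which is at most $M^{O(1)}$ in norm. The point $x$, and
then $f$, are quickly computable by bisection, using \eqref{closed}. For sets
we factor out $e^{|\zeta|}$ first. In view of the bounds on $x$, cancellations
and powers cost only $O(\ln M)$ extra digits. Hence $f_Q$ is admissible.

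\subsection{Evaluating the integrals}

By \eqref{saddle}, to prove (T2) it suffices to compute $\bbP(X=m)$ within
$O(2^{-p})$ in time $\sqrt M(p\ln M)^{O(1)}$. We write it as a sum of
$\sqrt m\,p^{O(1)}$ quickly computable terms, which we add one at a time.

For a set, and any integer $K\ge1$,
\[
\frac1K\sum_{\omega^K=1}\omega^{-m}\Big(\frac{\phi(x\omega)}{\phi(x)}\Big)^r
=\bbP(X\equiv m \bmod K).
\]
By Lemma~\ref{lc}, this is within $2^{-p}$ of $\bbP(X=m)$ when
$K\ge Cp\sqrt m$.

For a cycle, $\sigma$ can be as large as $m$, so we use another contour. If
$m<4p$, we simply compute the first $m+1$ coefficients of $G(xz)/G(x)$ by
repeated squaring. Suppose $m\ge4p$. The formula
\begin{equation}\label{stieltjes}
\phi(z)=\int_0^1\frac{u^{a-1}\,du}{1-zu^q}
\end{equation}
shows that $G$ is analytic for $\operatorname{Re}z<1$, with
$|G(z)|\le G(\operatorname{Re}z)$, and that $G$ increases on $(-\infty,1)$. So
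we can open the Cauchy contour into the vertical line through $x$:
\[
\bbP(X=m)=\frac1{2\pi}\int_{-\infty}^{\infty}g(t)\,dt,\qquad
g(t)=\frac{G(x(1+it))}{G(x)\,(1+it)^{m+1}} .
\]
Let $\eta=1/(2m)$. For $0\le b\le x$ we have
$\eta b/(1-b)\le\eta s\le\frac12$, and so
\[
\frac1{1-b(1+\eta)}\le\frac1{1-b}\Big(1+\frac{2\eta b}{1-b}\Big).
\]
Inserted in \eqref{stieltjes}, this gives
$\phi(x(1+\eta))\le\phi(x)(1+2\eta\mu)$. Hence
\[
G(x(1+\eta))\le G(x)\,(1+2\eta\mu)^{r-1}(1+2\eta s)\le e\,G(x).
\]
Also $(1-\eta)^{-m-1}\le4$. Thus $g$ is analytic in the strip
$|\operatorname{Im}t|\le\eta$, where
\[
|g(t)|\le4e\,\big(1+(\operatorname{Re}t)^2\big)^{-(m+1)/2}.
\]
For a function that is analytic in such a strip, tends to zero uniformly, and
has bounded $L^1$ norm on its horizontal lines, the trapezoidal rule of step
$h$ has error $O(1/(e^{2\pi\eta/h}-1))$ \cite[Thm.~5.1]{TW}. We take
$h=\eta/p$. By the last bound, the nodes with $|t|>2\sqrt{p/m}$ contribute
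$O(2^{-p})$. There remain $O(p^{3/2}\sqrt m)$ nodes, at which $g$ is computed
from \eqref{closed}. This proves Propositions~\ref{tame} and~\ref{oracles}.
\qed

\section{Multisets and unlabelled cycles}\label{sec.polya}

We now prove Theorem~\ref{polya}. We separate a tree of fixed points from the
repeated parts, as is done for P\'olya trees in \cite{PS}.

\subsection{Decorations}

Let $\varphi$ be Euler's function. P\'olya's formulas for
$\MSet_\Omega(\cB)$ and $\Cyc_\Omega(\cB)$ are
\[
\sum_{\sum kn_k\in\Omega}\ \prod_{k\ge1}\frac1{n_k!}
\Big(\frac{B(z^k)}k\Big)^{n_k}
\qquad\text{and}\qquad
\sum_{jk\in\Omega}\frac{\varphi(k)}{jk}\,B(z^k)^j .
\]
Read $B(z^k)$ as one object of $\cB$ repeated $k$ times. The terms then
describe weighted presentations of multisets and of cycles. By Burnside's
lemma, the presentations of each one have total weight $1$.

Separate $k=1$ from $k\ge2$. A cycle becomes a sum $\Cyc_\Omega(\cB)+\Psi$,
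where $\Cyc_\Omega$ now has the weights $1/j$ of Section~\ref{sec.alg}. A
multiset becomes a finite sum of products
$\Set_{\Omega'}(\cB)\times\Psi_{\Omega'}$. Here $\Omega'$ runs over the
finitely many non-empty shifts $(\Omega-j)\cap\bbN$.

Each non-zero series $\Psi$ collects terms with $k\ge2$ only. We treat it as a
new type of leaf, a \emph{decoration}. The profile records the number $r$ of
these leaves and their total size $v\in\bbN^d$. In \eqref{W} they contribute
the factor $Z(r,v)=[z^v]\Psi^r$, and $v$ is added to the size in
\eqref{balance}. The bound $O(N)$ on the number of nodes and
Lemma~\ref{assemble} are unchanged. After assembling the tree, we fill these
leaves from left to right with a list of $r$ decorations of total size $v$.
With $R=r+|v|$, the recursive method \cite{NW,FZV} computes $Z(r,v)$, and draws
such a list, exactly and in time $R^{O(1)}$. We only use it for small or
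unlikely inputs.

Let $\mathcal K$ be the set of the points $\ln x$ such that
$x\in[\epsilon,1/\epsilon]^d$, $Y(x)<\infty$ and (ii) holds. For such an $x$,
if $\|\ln x'-\ln x\|_\infty\le\epsilon/4$ and $k\ge2$, then (ii) gives
\[
B(x'^k)\le e^{-k\epsilon/4}B(x).
\]
We have $B(x)<\infty$ because $Y(x)<\infty$. For the same reason, $B(x)<1$
under a cycle with infinite $\Omega$. Hence every $\Psi$ converges at $x'$.

Domains of convergence are convex in logarithmic coordinates. So we can fix
rational polytopes $T'$ and $T$ such that each of
$\overline{\mathcal K}$, $T'$, $T$ lies in the interior of the next, and $T$
lies in the interior of all these domains.

\subsection{An envelope for the decorations}

Fix $\Psi$, and let $\lambda(t)=\ln\Psi(e^t)$. Let $v_0$ be a size that occurs
in $\Psi$. Let $L$ be the lattice, of rank $\kappa$, generated by the
differences of such sizes. We add the constraint $v\in rv_0+L$ to the lattice
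$\Lambda$, and only consider such pairs $(r,v)$.

Under $\bbP_t$, let $S_r$ be a sum of $r$ independent sizes with generating
function $\Psi(e^tz)/\Psi(e^t)$. Uniformly for $t\in T$, a size has
exponential tails. By compactness, once $v_0+L$ is identified with
$\bbZ^\kappa$, its characteristic function satisfies
$|\chi_t(\theta)|\le e^{-c|\theta|^2}$ on $[-\pi,\pi]^\kappa$. So the local
limit theorem \cite[Ch.~2]{LL} holds uniformly on $T$. It gives
$\bbP_t(S_r=v)\le Cr^{-\kappa/2}$ for all $r\ge1$, and
\begin{equation}\label{llt}
\bbP_t(S_r=v)\ge cr^{-\kappa/2}\qquad
\text{if } v=r\nabla\lambda(t)\text{ and } r\ge r_0,
\end{equation}
for some constant $r_0\ge2$. The function
\[
f(r,v)=\min_{t\in T}\big(r\lambda(t)-t\cdot v\big)
\]
is admissible, since $\lambda$ is quickly computable from the coefficients of
degree $O(p+\ln M)$. At a minimiser $t$ we have
$Z(r,v)=e^{f(r,v)}\,\bbP_t(S_r=v)$.

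We define an envelope $F\ge Z$ as follows. A cell whose lowest corner has all
its coordinates at most $\ln^2M$ is cut into single points, on which $F=Z$. On
any other cell, $F=0$ if $r=0$. Otherwise $F=Cr_Q^{-\kappa/2}e^f$, where $r_Q$
is the least value of $r$ in the cell. This uses $\pl M$ boxes, as
Proposition~\ref{lattice} requires.

\begin{lemma}\label{deco}
Where $F>0$, the ratio $Z/F$ is quickly computable. For $t_0\in T'$, put
$U=e^{r\lambda(t_0)-t_0\cdot v}$. Then $F\le CU$, and for each pair $(r,v)$
\[
\text{either}\quad F\le CZ\qquad\text{or}\quad F\le Ce^{-c\ln^2M}\,U .
\]
\end{lemma}

\begin{proof}
Everything is clear on the single points, and so is $F\le CU$. Consider
another point with $r\ge1$, so that $r+|v|>\ln^2M$. We may assume that $M$ is
large. If $v/r\in\nabla\lambda(T)$, then $|v|=O(r)$, so $r\ge r_0$, and
\eqref{llt} gives $F\le CZ$.

Suppose now that $v/r\notin\nabla\lambda(T)$. The Hessian of $\lambda$ is
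non-degenerate on the span of $L$. So $\nabla\lambda(T)$ contains a
neighbourhood of $\nabla\lambda(T')$ in the affine hull of the sizes. Hence
$u=v-r\nabla\lambda(t_0)$ has norm at least $c(r+|v|)$. Moving $t_0$ by a small
fixed distance $\delta$ in the direction of $u$ lowers $r\lambda(t)-t\cdot v$
by at least $\delta\|u\|-C\delta^2r\ge c'(r+|v|)$. This gives the second
alternative.

For the ratio, we need $\bbP_t(S_r=v)$ within $O(2^{-p})$, at an approximate
minimiser $t$. Take $K=\lceil Cp\sqrt r\rceil$. By Bernstein's inequality,
$S_r$ is within $K/4$ of its mean, in the coordinates of $L$, except with
probability $2^{-p}$. So we may answer $0$ if $v$ is further than $K/4$ from
the mean. If it is within $K/2$, we may answer
$\bbP_t(S_r\equiv v\bmod KL)$. This is an average of
$e^{-i\theta\cdot v}\chi_t(\theta)^r$ over a grid of step $2\pi/K$. The nodes
with $|\theta|>C\sqrt{p/r}$ contribute at most $2^{-p}$, and only $p^{O(1)}$
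nodes remain.
\end{proof}

\subsection{Cost of the sampler}

Let $x$ satisfy (i) and (ii), and put $t_0=\ln x$. We draw the profile by
rejection as before, using the envelopes $F$ for the decorations. This is
exact, and we must bound the total mass of the envelope.

The profiles on which every decoration satisfies the first alternative of
Lemma~\ref{deco} contribute at most $|\cX_\bn|\pl N$. On the other profiles,
bound every $F$ by $C\Psi(x)^rx^{-v}$, with one extra factor $e^{-c\ln^2N}$.
By the size constraint, the product of the $x^{-v}$ is $x^{-\bn}$ times the
monomial in $x$ of the atoms of the tree. Summing over all trees, with each
decoration replaced by $\Psi(x)$, gives at most $Y(x)$. There are $N^{O(1)}$
choices for the vectors $v$. So these profiles contribute at most
\[
N^{O(1)}e^{-c\ln^2N}\,x^{-\bn}\,Y(x)=O(|\cX_\bn|),
\]
by (i). The profile is thus drawn in time $\sqrt N\pl N$.

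The lists of decorations are drawn by halving. On input $(r,v)$ with $r\ge2$,
let $R=r+|v|$. We make at most $R$ trials of rejection sampling for the split,
with the envelope $F(r',v')F(r'',v-v')$ and $M=\Theta(R)$. If all trials fail,
we draw the split by the recursive method. We also use the recursive method
to draw the decoration itself when $r=1$. Each call is exact, and costs
$R^{O(1)}$ on average.

Call the input \emph{typical} if $r\ge r_0$ and $v/r=\nabla\lambda(t)$ for some
$t\in T'$. In this case $R=O(r)$, and Lemma~\ref{deco} with \eqref{llt} shows
that the envelope has total mass
\[
O(Z(r,v))+R^{O(1)}e^{-c\ln^2R}\,e^{r\lambda(t)-t\cdot v}=O(Z(r,v)).
\]
Each trial then succeeds with probability bounded below, and the call costs
$O(r^{2/3})$. As in Section~\ref{sec.alg}, the typical calls cost $O(N)$ in
total.

It remains to bound the cost of the other calls. Under the Boltzmann law at
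$x$, the sizes of the decorations of one type are the first terms of an
i.i.d.\ sequence with law $\bbP_{t_0}$, independent of the rest of the tree.
Our lists have this law, conditioned on the event that the total size is
$\bn$. By (i), this event has probability at least $N^{-1/\epsilon}$, and on it
the lists have length $O(N)$.

Consider the halving of the first $r=O(N)$ terms of the unconditioned
sequence. Give each call the cost $\xi=R^{O(1)}$ if it is not typical, and
$\xi=0$ otherwise. Let $\Gamma_r$ be the sum of these costs. A call on $r'$
terms fails to be typical with probability $O(e^{-cr'})$, because
$\overline{\mathcal K}$ is interior to $T'$. Since the sizes have exponential
tails, every moment of $\xi$ is bounded, uniformly over the calls. In
particular $\bbE\Gamma_r=O(N)$.

The calls at one depth are independent. So the Marcinkiewicz--Zygmund
inequality, applied at each depth, gives
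\[
\|\Gamma_r-\bbE\Gamma_r\|_b\le C_b\sqrt N\ln N\qquad\text{for every }b\ge2 .
\]
Taking the maximum over $r$ loses a factor $O(N^{1/b})$. By H\"older's
inequality, conditioning on the size loses a factor $N^{1/(\epsilon b)}$. For
$b$ large enough the result is $o(N)$. So the conditional expected cost is
$O(N)$, which proves Theorem~\ref{polya}. \qed

\section{Summary of the conditions, and what is left open}

Theorem~\ref{main} has no condition to be checked beyond the finiteness of each
size class. Its proof uses a single property of the constructors, namely that
$[x^m]\phi(x)^r$ is tame. Any other constructor with this property can be
added.

We have not reached the full goal of \cite{BS13} for P\'olya operators.
Theorem~\ref{polya} excludes the regimes in which the Boltzmann parameters
degenerate, as for integer partitions, and we do not treat powersets. In the
labelled case the final permutation uses $\Theta(n_1\ln n_1)$ random bits,
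which can exceed the entropy. Finally, our constants and logarithmic exponents
grow quickly with the specification, and we make no claim about practical
running times.

\appendix

\section{The number of random bits}\label{app}

We prove Theorem~\ref{main}\,(c). There are only products and unions. The
profile and the assembly use $\pl N$ random bits. For each union we need a
uniform binary word of length $r\le M$ with $m$ ones, where $M=\Theta(N)$.
Instead of halving, we draw it letter by letter and recycle the unused
randomness. This is a known device (see \cite{HH,DS}).

We maintain an integer $K$, and an integer $U$ that is uniform in $[0,K)$ given
$K$ and the letters already drawn. Initially $(U,K)=(0,1)$. Suppose that $r'$
letters remain, of which $m'$ are ones. Append random bits to $U$, doubling
$K$ each time, until $K\ge M^3$. Put $b=\lfloor K/r'\rfloor$.
\begin{itemize}
\item If $U<bm'$, output $1$ and set $K=bm'$.
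\item If $bm'\le U<br'$, output $0$, subtract $bm'$ from $U$, and set
$K=b(r'-m')$.
\item Otherwise reset $(U,K)$ to $(0,1)$ and try again.
\end{itemize}
The word is exactly uniform, and we always have $K<2M^3$.

Each random bit raises $\log_2K$ by $1$. A letter of conditional probability
$\pi$ lowers it by $\log_2(1/\pi)+O(M^{-2})$. A reset has probability at most
$M^{-2}$, and lowers it by $O(\ln M)$. The product of the $\pi$ is
$1/\binom rm$. So on average we use $\log_2\binom rm+O(\ln M)$ random bits, and
$O(M)$ word operations.

Given its profile, the output tree is uniform among
$\Delta\prod_{i\in J}\binom{r_i}{m_i}/r_i$ trees, and $\Delta\ge1$. Hence
\[
H(\mu_\bn)\ge\bbE\sum_{i\in J}\log_2\binom{r_i}{m_i}-O(\ln N),
\]
and the total number of random bits is at most $H(\mu_\bn)+\pl N$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ang} O.~Angtuncio Hern\'andez, Fast simulation of size-constrained
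multitype Bienaym\'e--Galton--Watson forests and applications,
arXiv:2003.03036.

\bibitem{AD} R.~Arratia and S.~DeSalvo, Probabilistic divide-and-conquer: a new
exact simulation method, with integer partitions as an example, \emph{Combin.
Probab. Comput.} 25 (2016).

\bibitem{BS13} F.~Bassino and A.~Sportiello, Linear-time generation of
specifiable combinatorial structures: general theory and first examples, arXiv
preprint, July 2013.

\bibitem{BS18} F.~Bassino and A.~Sportiello, Linear-time exact sampling of
sum-constrained random variables, GASCom 2018.

\bibitem{BD} O.~Bodini and F.~Durand, Entropic sampling of exact-size
context-free trees in linear time, arXiv:2612.02661.

\bibitem{BP} O.~Bodini and Y.~Ponty, Multi-dimensional Boltzmann sampling of
languages, arXiv:1002.0046.

\bibitem{CR} A.~Carayol and P.~Rotondo, Efficient sampling of the unlabeled
structure of uniform random mappings and surjections, arXiv:2605.24068.

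\bibitem{CL} L.~Chaumont and R.~Liu, Coding multitype branching forests,
arXiv:1302.0195.

\bibitem{Dev} L.~Devroye, Simulating size-constrained Galton--Watson trees,
\emph{SIAM J. Comput.} 41 (2012).

\bibitem{DS} T.~Draper and F.~Saad, Efficient online random sampling via
randomness recycling, arXiv preprint, 2025.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer, Boltzmann
samplers for the random generation of combinatorial structures, \emph{Combin.
Probab. Comput.} 13 (2004).

\bibitem{FFP} P.~Flajolet, \'E.~Fusy and C.~Pivoteau, Boltzmann sampling of
unlabelled structures, ANALCO 2007.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics},
Cambridge University Press, 2009.

\bibitem{FZV} P.~Flajolet, P.~Zimmermann and B.~Van Cutsem, A calculus for the
random generation of labelled combinatorial structures, \emph{Theoret. Comput.
Sci.} 132 (1994).

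\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric
Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{HH} T.~S.~Han and M.~Hoshi, Interval algorithm for random number
generation, \emph{IEEE Trans. Inform. Theory} 43 (1997).

\bibitem{KY} D.~E.~Knuth and A.~C.~Yao, The complexity of nonuniform random
number generation, in \emph{Algorithms and Complexity}, Academic Press, 1976.

\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern
Introduction}, Cambridge University Press, 2010.

\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra and L.~Lov\'asz, Factoring
polynomials with rational coefficients, \emph{Math. Ann.} 261 (1982).

\bibitem{Len} H.~W.~Lenstra, Integer programming with a fixed number of
variables, \emph{Math. Oper. Res.} 8 (1983).

\bibitem{NW} A.~Nijenhuis and H.~S.~Wilf, \emph{Combinatorial Algorithms},
Academic Press, 1978.

\bibitem{PRS} K.~Panagiotou, L.~Ramzews and B.~Stufler, Exact-size sampling of
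enriched trees in linear time, arXiv:2110.11472.

\bibitem{PS} K.~Panagiotou and B.~Stufler, Scaling limits of random P\'olya
trees, \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{Spo} A.~Sportiello, Boltzmann sampling of irreducible context-free
structures in linear time, arXiv:2105.12881.

\bibitem{Stu} B.~Stufler, Linear time sampling of P\'olya trees,
arXiv:2606.23439.

\bibitem{TW} L.~N.~Trefethen and J.~A.~C.~Weideman, The exponentially
convergent trapezoidal rule, \emph{SIAM Review} 56 (2014).

\end{thebibliography}

\end{document}
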